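# Intervals and complete sublattices in the lattices of permutation groups, transformation monoids and clones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinsker and Shelah proved that every algebraic lattice with at most $2^\lambda$ compact elements is a closed sublattice of the lattice of transformation monoids on an infinite set $\lambda$. We show that every such lattice is an *interval*, simultaneously in the lattices of permutation groups, transformation monoids and clones on $\lambda$. If its top is compact, it is also a *complete* sublattice, with the same top and bottom, of the first two lattices. Under the continuum hypothesis we determine all overgroup lattices in $\mathrm{Sym}(\omega)$, and all complete sublattices of its subgroup lattice.

## 1. Introduction

Let $\lambda$ be an infinite cardinal. Write $\mathrm{Gr}(\lambda)$, $\mathrm{Mon}(\lambda)$ and $\mathrm{Cl}(\lambda)$ for the lattices of permutation groups, transformation monoids and clones on $\lambda$. A sublattice is *closed* if it is closed under all nonempty joins and meets. It is *complete* if it also contains the top and the bottom. Intervals are closed sublattices. Every closed sublattice of one of these three lattices is algebraic and has at most $2^\lambda$ compact elements [PS, §1].

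### Previous results

- Every algebraic lattice with at most $2^\lambda$ compact elements is isomorphic to a closed sublattice of $\mathrm{Cl}(\lambda)$ (Pinsker [Pi]), and even of $\mathrm{Mon}(\lambda)$ (Pinsker and Shelah [PS]).
- Tůma [Tu] proved that every algebraic lattice is an interval in a subgroup lattice. Repnitskiĭ [Re] gave another proof. As noted in [PS], this gives all algebraic lattices with at most $\lambda$ compact elements as intervals of $\mathrm{Gr}(\lambda)$.
- When there are countably many compact elements, the group can be chosen countable and locally finite (Repnitskiĭ and Tůma [RT]). Such lattices are therefore intervals of $\mathrm{Mon}(\lambda)$ and $\mathrm{Cl}(\lambda)$ as well.
- Baumgartner, Shelah and Thomas [BST] showed that, consistently, some proper subgroup of $\mathrm{Sym}(\lambda)$ lies in no maximal subgroup. Their construction makes its overgroups well ordered.

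Whether all algebraic lattices with at most $2^\lambda$ compact elements are intervals was asked for $\mathrm{Cl}(\lambda)$ in [Pi, Problem 18] and [GP, Problem A], for $\mathrm{Mon}(\lambda)$ in [GP, Problem B], and for $\mathrm{Gr}(\lambda)$ in [PS, §2.2]. For $\mathrm{Gr}(\lambda)$, even the version for closed sublattices was left open [PS, Problem 2.1]. The question about complete sublattices of $\mathrm{Mon}(\lambda)$ is raised in [PS, §1].

### New results

The first theorem answers all the interval problems, and hence also [PS, Problem 2.1].

**Theorem A.** *Let $L$ be an algebraic lattice with at most $2^\lambda$ compact elements. There are groups $H\le G\le\mathrm{Sym}(\lambda)$ such that every monoid between $H$ and $G$ is a group, and $[H,G]\cong L$. Consequently, the intervals of each of $\mathrm{Gr}(\lambda)$, $\mathrm{Mon}(\lambda)$ and $\mathrm{Cl}(\lambda)$ are, up to isomorphism, exactly the algebraic lattices with at most $2^\lambda$ compact elements.*

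The second theorem strengthens [PS] in a different direction.

**Theorem B.** *Let $L$ be an algebraic lattice with at least two elements and at most $2^\lambda$ compact elements.*

1. *If the top of $L$ is compact, then $L$ is isomorphic to a complete sublattice of $\mathrm{Mon}(\lambda)$, and to a complete sublattice of $\mathrm{Gr}(\lambda)$.*
2. *If the top of $L$ is not compact but is a join of at most $\lambda$ compact elements, then $L$ is isomorphic to a complete sublattice of neither.*

In particular, among nontrivial algebraic lattices with at most $\lambda$ compact elements, the complete sublattices are exactly those with compact top. Applying (1) to a lattice with a new top adjoined recovers the theorem of [PS].

**Theorem C.** *Assume $2^\lambda=\lambda^+$. Let $L$ be an algebraic lattice with at least two elements and at most $\lambda^+$ compact elements. Suppose that every set of at most $\lambda$ compact elements has a compact upper bound. Then:*

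1. *$L\cong[H,\mathrm{Sym}(\lambda)]$ in $\mathrm{Gr}(\lambda)$ for some subgroup $H$;*
2. *$L$ is isomorphic to a complete sublattice of $\mathrm{Gr}(\lambda)$.*

**Corollary D.** *Assume the continuum hypothesis. For a lattice $L$ with at least two elements, the following are equivalent.*

1. *$L$ is isomorphic to the lattice of all overgroups of some subgroup of $\mathrm{Sym}(\omega)$.*
2. *$L$ is isomorphic to a complete sublattice of $\mathrm{Gr}(\omega)$.*
3. *$L$ is algebraic, has at most $\aleph_1$ compact elements, and every countable set of compact elements has a compact upper bound.*

Theorems A and B are proved in ZFC. The equivalence in Corollary D is not provable in ZFC, as explained at the end of §5.

**Sources of the methods.** Semilattice-valued valuations on groups are used in [Re, RT]. The tree of factorizations in §4 adapts the composition engines of [PS]. The reduction to countable quotients and the use of a separate test set for each pair of words follow de Bruijn [dB] and Bergman [Be]. Adjoining free generators modulo permutations of small support is an idea of [BST].

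The assertion about $\mathrm{Gr}(\lambda)$ alone in Theorem A can also be obtained by pulling Tůma's interval back to a free group and applying de Bruijn's embedding theorem. That argument does not control intermediate monoids. Lemma 1 below does. It also gives a short proof of Tůma's theorem and is the key to Theorem C(1).

## 2. Valuations

Fix an algebraic lattice $L$, and let $S$ be its join-semilattice of compact elements, including $0$. An *ideal* of $S$ is a downward closed subset that contains $0$ and is closed under finite joins. We identify $L$ with the lattice of ideals of $S$.

A *valuation* on a monoid (group) $G$ is a map $\delta:G\to S$ such that, for every ideal $I$, the *level set* $G_I=\delta^{-1}(I)$ is a submonoid (subgroup). Equivalently, $\delta(1)=0$ and $\delta(gh)\le\delta(g)\vee\delta(h)$, and in the group case also $\delta(g^{-1})=\delta(g)$. The *kernel* of $\delta$ is $\delta^{-1}(0)$. The map $I\mapsto G_I$ preserves intersections. The union of a chain of valuations, each extending the earlier ones, is a valuation.

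Let $G$ be a group and $F(T)$ the free group on $T$. Every element of $G*F(T)$ has a unique *normal form*
$$g=g_0t_1g_1\cdots t_ng_n\qquad(g_i\in G,\ t_i\in T\cup T^{-1}),$$
where $g_i\ne1$ whenever $0<i<n$ and $t_{i+1}=t_i^{-1}$. Call the $t_i$ *letters* and the $g_i$ *coefficients*. The coefficients with $0<i<n$ are *interior*.

For $K\le G$, an element lies in $\langle K,T\rangle$ exactly when all its coefficients lie in $K$. So a valuation $\delta$ on $G$ extends to the valuation
$$\hat\delta(g)=\delta(g_0)\vee\dots\vee\delta(g_n)$$
on $G*F(T)$, with level sets $\langle G_I,T\rangle$.

We need two further ways of extending a valuation.

**Lemma 1.** *Let $\delta$ be a valuation on a group $G$, and let $\delta(a)=\delta(b)$. Then $\delta$ extends to a valuation on $G*F(x,y)$ whose kernel contains $x$, $y$ and $bxayb$.*

*Proof.* Let $s=\delta(a)=\delta(b)$. Let
$$\pi:G*F(x,y,z)\to G*F(x,y)$$
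be the homomorphism fixing $G,x,y$ and sending $z$ to $bxayb$. Put $m=xay$ and $\mu=b^{-1}zb^{-1}$, so that $\pi(\mu)=m$.

In the normal form of $g\in G*F(x,y)$, call a segment $t_ig_it_{i+1}$ a *marker* if it is $xay$ or $y^{-1}a^{-1}x^{-1}$. A marker begins with $x$ or $y^{-1}$ and ends with $y$ or $x^{-1}$. Hence distinct markers share no letter.

Let $\sigma(g)\in G*F(x,y,z)$ be obtained by replacing every marker $m^{\pm1}$ by $\mu^{\pm1}$. Then $\pi\sigma(g)=g$, and $\sigma$ fixes $G$ pointwise.

For an ideal $I$ put $R_I=\langle G_I,x,y,z\rangle$. We claim that
$$g\in\pi(R_I)\iff\sigma(g)\in R_I.\tag{1}$$
This suffices. Indeed, (1) says that the level sets of $\hat\delta\circ\sigma$ are the subgroups $\pi(R_I)$, all of which contain $x$, $y$ and $bxayb$.

The implication from right to left follows from $\pi\sigma(g)=g$. For the converse, let $g=\pi(w)$ with $w\in R_I$.

*Case 1: $s\in I$.* Then $a,b\in G_I$. So all coefficients of $g$ lie in $G_I$, and $\mu\in R_I$. Thus $\sigma(g)\in R_I$.

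*Case 2: $s\notin I$.* Then $a,b\notin G_I$. Write
$$w=p_0z^{e_1}p_1\cdots z^{e_k}p_k,\qquad p_j\in\langle G_I,x,y\rangle,\quad e_j=\pm1,$$
with $p_j\ne1$ whenever $0<j<k$ and $e_{j+1}=-e_j$. Put $e_0=e_{k+1}=0$ and $q_j=b^{e_j}p_jb^{e_{j+1}}$. Since $z^e=b^e\mu^eb^e$ for $e=\pm1$, we have
$$w=q_0\mu^{e_1}q_1\cdots\mu^{e_k}q_k,\qquad g=q_0m^{e_1}q_1\cdots m^{e_k}q_k.\tag{2}$$

Write each $q_j$ in normal form. We check that the expression for $g$ in (2) is then a normal form. Only the interior coefficients adjacent to a displayed $m^{\pm1}$ need attention.

- If $p_j\notin G$, such a coefficient of $q_j$ lies in $b^{\pm1}G_I$ or in $G_Ib^{\pm1}$. It is therefore not $1$.
- If $p_j\in G$ and $0<j<k$, the letters on the two sides of $q_j$ are mutually inverse only when $e_{j+1}=-e_j$. In that case $q_j$ is a conjugate of $p_j\ne1$.

So the displayed $m^{e_j}$ are markers of $g$. Any other marker shares no letter with them, and so lies inside some $q_j$. But the interior coefficients of $q_j$ are those of $p_j$ and lie in $G_I$, whereas $a^{\pm1}\notin G_I$. There is therefore no other marker, and (2) gives $\sigma(g)=w\in R_I$. ∎

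**Lemma 2.** *Let $\delta$ be a valuation on a group $G$, and let $\delta(a)\le s\vee t$. Put*
$$G'=\langle G,x_1,x_2,x_3,x_4\mid x_1x_2x_3x_4=a\rangle,$$
*and give $x_1,x_2,x_3,x_4$ the labels $s,t,s,t$. Then $\delta$ extends to a valuation on $G'$ whose level set at $I$ is generated by $G_I$ and those $x_i$ whose labels lie in $I$. The value of each $x_i$ is its label.*

*Proof.* The group $G'$ is the free product of $G$ and the free group on any three of the $x_i$. Put $U=\langle G,x_1,x_3\rangle$ and $V=\langle G,x_2,x_4\rangle$.

We first show that $U\cap V=G$. Take a normal form over $\{x_2,x_4\}$ with at least one letter, and substitute $x_4=x_3^{-1}x_2^{-1}x_1^{-1}a$. Each letter contributes one occurrence of $x_2^{\pm1}$. Consider two consecutive occurrences.

- If they come from equal letters, they have the same sign.
- If they come from mutually inverse letters, they are separated by a conjugate of a nontrivial coefficient.
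- Otherwise they are separated by an element of $U$ with exactly one letter, which is nontrivial.

The result is thus a normal form in $U*F(x_2)$ with at least one letter, and does not lie in $U$.

For $g\in G'\setminus G$, take its normal form over $\{x_1,x_3\}$ if $g\in U$, over $\{x_2,x_4\}$ if $g\in V$, and over $\{x_1,x_2,x_3\}$ otherwise. Let $c(g)$ be the join of the values of its coefficients. In these three cases give $g$ the value
$$c(g)\vee s,\qquad c(g)\vee t,\qquad c(g)\vee s\vee t,$$
respectively.

If $I$ contains neither $s$ nor $t$, the level set at $I$ is $G_I$. If it contains exactly one of them, the level set is $\langle G_I,x_1,x_3\rangle$ or $\langle G_I,x_2,x_4\rangle$, as required. If it contains both, then $a\in G_I$, so $\langle G_I,x_1,\dots,x_4\rangle$ is generated by $G_I$ and any three of the $x_i$. An element $g\notin G$ lies in this group exactly when $c(g)\in I$, again as required. ∎

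## 3. Intervals: proof of Theorem A

Call a valuation $\delta$ on a group $G$, with kernel $H$, *saturated* if it is surjective and the following hold for all $a,b\in G$:

- **(S1)** there is $h\in H$ with $\delta(ahb)=\delta(a)\vee\delta(b)$;
- **(S2)** if $\delta(a)=\delta(b)$, then $a\in HbHbH$.

**Lemma 3.** *If $\delta$ is saturated, the monoids between $H$ and $G$ are exactly the groups $G_I$, and $I\mapsto G_I$ is an isomorphism from $L$ onto $[H,G]$.*

*Proof.* Let $K$ be such a monoid and put $I=\delta(K)$. By (S2), $K=\delta^{-1}(I)$. In particular $K$ is closed under inverses. By (S1), $I$ is closed under joins.

Let $s\le\delta(b)$ with $b\in K$. Choose $a$ with $\delta(a)=s$, and choose $h$ as in (S1). Then $\delta(ahb)=\delta(b)$, so $ahb\in K$, and hence $a\in K$. Thus $I$ is an ideal and $K=G_I$.

Finally, since $\delta$ is surjective, $G_I\subseteq G_{I'}$ holds exactly when $I\subseteq I'$. ∎

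Given a valuation on a group and a pair $(a,b)$ of its elements, we can secure (S1) and (S2) for this pair by adjoining at most three free generators.

For (S1), adjoin a free generator $h$ and use $\hat\delta$. For (S2), if $\delta(a)=\delta(b)$, apply Lemma 1 to $a$ and $b^{-1}$. Then $x$, $y$ and $h'=b^{-1}xayb^{-1}$ lie in the kernel, and
$$a=x^{-1}\,b\,h'\,b\,y^{-1}.$$
Call this *treating* the pair. Both conditions for the pair persist in all further extensions.

*Proof of Theorem A.* Let $\kappa=2^\lambda$. Start with a free group $G^0$ of rank $\kappa$ and a surjection from its basis onto $S$. Define the value of an element to be the join of the values of the basis elements in its reduced word. This is a surjective valuation.

Given $G^n$, list its pairs in a sequence of length $\kappa$. Treat them in turn, taking unions at limits, and call the result $G^{n+1}$. Then $G=\bigcup_{n<\omega}G^n$ carries a saturated valuation.

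We have only adjoined free generators, $\kappa$ in all, so $G$ is free of rank $2^\lambda$. By de Bruijn's theorem, $\mathrm{Sym}(\lambda)$ contains a free group of rank $2^\lambda$ ([dB]; see also [Be, Corollary 2.2]). So we may assume that $G\le\mathrm{Sym}(\lambda)$. By Lemma 3, the intervals $[H,G]$ of $\mathrm{Gr}(\lambda)$ and of $\mathrm{Mon}(\lambda)$ coincide and are isomorphic to $L$.

The lattice $\mathrm{Mon}(\lambda)$ is isomorphic to the interval of $\mathrm{Cl}(\lambda)$ consisting of the clones whose operations depend on at most one variable. So $L$ is also an interval of $\mathrm{Cl}(\lambda)$. The converse was recalled in §1. ∎

## 4. Complete sublattices: proof of Theorem B

We treat monoids and groups together. In the *monoid case*, all presentations, free products and generated subobjects are taken in monoids, and $\Omega(X)=X^X$. In the *group case* they are taken in groups, and $\Omega(X)=\mathrm{Sym}(X)$. For $Z\subseteq X$, we regard $\Omega(Z)$ as a subset of $\Omega(X)$ by extending maps by the identity. Maps act on the left.

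For part (1), assume that $S$ has a greatest element $\top\neq0$. We first represent $L$ inside an abstract monoid or group. We then map that object *onto* $\Omega(\lambda)$, in a way that is injective on the union of the subobjects belonging to proper ideals.

### 4.1. A tree of factorizations

For a nonempty set $J$, a *node* is an element of
$$J\times(J\times\{1,2,3,4\})^{<\omega}.$$
It is a *root* if its second component is empty. For a node $v$, let $v_{ji}$ be the node obtained by appending $(j,i)$ to the second component.

Let $A(J)$ be generated by the nodes, subject to the relations
$$v=v_{j1}v_{j2}v_{j3}v_{j4}\qquad(v\text{ a node},\ j\in J).\tag{3}$$
Let $B(J)$ be its quotient by the relations $r=1$ for all roots $r$.

Now take $J=\mathcal P(\lambda)$. Write $A=A(J)$ and $B=B(J)$, and let $\beta:A\to B$ be the quotient map.

We define labels $\ell(v)\in S\setminus\{0\}$ recursively. Roots have label $\top$. Given $\ell(v)$, choose a surjection $j\mapsto(s_j,t_j)$ from $J$ onto the set of pairs $(s,t)$ of nonzero elements with $\ell(v)\le s\vee t$. Give $v_{j1},\dots,v_{j4}$ the labels $s_j,t_j,s_j,t_j$.

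For an ideal $I$, let $A_I$ be generated by the nodes with labels in $I$. Put $B_I=\beta(A_I)$ and $A^\circ=\bigcup_{I\ne S}A_I$.

**Lemma 4.**

- **(a)** *$A_{\{0\}}=\{1\}$ and $A_S=A$, and $I\mapsto A_I$ preserves joins.*
- **(b)** *The $B_I$ are the level sets of a surjective valuation on $B$. In particular, $I\mapsto A_I$ is injective.*
- **(c)** *$\beta$ is injective on $A^\circ$, and $I\mapsto A_I$ preserves intersections.*
- **(d)** *Every map from the roots to a monoid (group) extends to a homomorphism on $A$.*
- **(e)** *There are homomorphisms $\theta_E:B\to P_E$, indexed by the finite sets $E\subseteq\lambda$, such that each $P_E$ is countable and each finite subset of $B$ is mapped injectively by some $\theta_E$.*

*Proof.* (a) Only joins need proof. Let $(I_k)$ be a family of ideals. Suppose $\ell(v)\le s_1\vee\dots\vee s_n$, where the $s_i$ are nonzero members of $\bigcup_k I_k$. We show by induction on $n$ that $v\in\bigvee_kA_{I_k}$.

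The case $n=1$ is clear. For $n>1$, use the relation (3) corresponding to the pair $(s_1\vee\dots\vee s_{n-1},\,s_n)$, and apply the induction hypothesis to its four factors.

(b) In the monoid case, consider the rewriting rules
$$v_{j1}v_{j2}v_{j3}v_{j4}\to v,\qquad r\to\text{empty word}\quad(r\text{ a root}).$$
They shorten words. Their left sides have no overlaps, because each node occurs exactly once among all the left sides. So every element of $B$ is represented by a unique irreducible word.

Each rule preserves the property that all labels in a word lie in $I$. Hence an element lies in $B_I$ exactly when all labels in its irreducible word lie in $I$. The join of these labels is the required valuation.

In the group case, well-order the pairs $(v,j)$ so that shorter nodes come first. Build $B$ from the trivial group by adjoining $v_{j1},\dots,v_{j4}$, subject to (3), in this order, taking unions at limits. At each step $v$ has value at most $\ell(v)$, so Lemma 2 extends the valuation and gives the required level sets.

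In both cases, the value of a non-root node is its label. Every nonzero $s\in S$ is such a label, since the pair $(s,\top)$ is used below each root.

(c) We first show that $\beta$ is injective on $A_I$ for a fixed $I\ne S$. No root has its label in $I$.

In the monoid case, rewriting a word with labels in $I$ therefore never produces a root, and uses only relations of $A$. So two such words that are equal in $B$ are equal in $A$.

In the group case, we define a homomorphism $\rho:B\to A$ recursively on the nodes, so that $\rho(v)=v$ whenever $\ell(v)\in I$. Send the roots to $1$. Suppose $\rho(v)$ is defined, and let $j\in J$.

- If all four $v_{ji}$ have labels in $I$, then so does $v$. Put $\rho(v_{ji})=v_{ji}$ for all $i$.
- Otherwise choose one $v_{ji}$ whose label is not in $I$. Send the other three to themselves, and solve (3) for the image of the chosen one.

All relations of $B$ are respected, and $\rho\beta$ is the identity on $A_I$.

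Now, in either case, let $(I_k)$ be a nonempty family of proper ideals with intersection $I$. Suppose that elements $g_k\in A_{I_k}$ all have the same image in $B$. By (b), this image is $\beta(g)$ for some $g\in A_I$. Injectivity on $A_{I_k}$ gives $g_k=g$ for all $k$. This proves both assertions.

(d) Recursively send $v_{j1}$ to the image of $v$, and send $v_{j2},v_{j3},v_{j4}$ to $1$.

(e) Maps of index sets induce homomorphisms, making $B(\cdot)$ a functor. Put $P_E=B(\mathcal P(E))$, and let $\theta_E$ be induced by $j\mapsto j\cap E$.

A given finite subset of $B$ can be written using indices from a finite set $J_0\subseteq J$. Choose $E$ so that the sets $j\cap E$, for $j\in J_0$, are distinct. Some map $\mathcal P(E)\to J$ sends each such $j\cap E$ back to $j$. The induced homomorphism undoes $\theta_E$ on the given subset. ∎

### 4.2. Mapping onto the full monoid or group

The next lemma is standard; compare [MN]. We include a proof.

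**Lemma 5.** *Suppose $X=Z_1\cup\dots\cup Z_4$, $D\subseteq\bigcap_i Z_i$ and $|D|=|X|=\lambda$. Then the $\Omega(Z_i)$ generate $\Omega(X)$.*

*Proof.* Let $K$ be the group generated by the $\mathrm{Sym}(Z_i)$. It is also the monoid they generate.

Let $C\subseteq D$ have size $\lambda$. Split $C$ into four sets $C_i$ of size $\lambda$, and split $X\setminus C$ into sets $X_i\subseteq Z_i$. Exchanging each $X_i$ with a subset of $C_i$ gives an element of $K$ that maps $X\setminus C$ into $D$. By conjugation, $\mathrm{Sym}(X\setminus C)\le K$.

Given $g\in\mathrm{Sym}(X)$, choose $i$ with $|D\cap g^{-1}Z_i|=\lambda$. Split this intersection into two sets of size $\lambda$, and let $C$ be one of them. Then $g|_C$ extends to some $h\in\mathrm{Sym}(Z_i)$, and $h^{-1}g\in\mathrm{Sym}(X\setminus C)$. Hence $K=\mathrm{Sym}(X)$.

In the monoid case, choose $\iota_0,q_0\in\Omega(D)$ with $q_0\iota_0=1$ and $|D\setminus\iota_0D|=\lambda$. Choose a permutation $g$ with $g\iota_0X\subseteq D$. Put $\iota=g\iota_0$ and $q=q_0g^{-1}$. Every $f\in X^X$ equals $qf'\iota$, where $f'\in\Omega(D)$ agrees with $\iota fq$ on $D$. ∎

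Let $W$ be the free product of four copies of $A$. Each element is uniquely a product of nonidentity *syllables*, with adjacent syllables from different copies. The *type* of a syllable is the number of its copy.

Let $W_I$ be generated by the four copies of $A_I$. It consists of the elements all of whose syllables lie in $A_I$. By Lemma 4, the map $I\mapsto W_I$ is injective and preserves all joins and meets, including the empty ones. Put $W^\circ=\bigcup_{I\neq S}W_I$.

**Lemma 6.** *There are sets $D\subseteq X$, both of size $\lambda$, and a surjective homomorphism $\pi:W\to\Omega(X)$ with the following property. For distinct $w,w'\in W^\circ$, the maps $\pi(w)$ and $\pi(w')$ differ at a point outside $D$.*

*Proof.* For finite $E\subseteq\lambda$, let $\Gamma_E=P_E^{(1)}*\dots*P_E^{(4)}$ be the free product of four copies of $P_E$. A *test* is a triple $\tau=(E,u,u')$ with $u,u'\in\Gamma_E$. There are $\lambda$ tests. For each test take a separate copy $X_\tau$ of the countable set $\Gamma_E$.

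Write $u=p_n\cdots p_1$ in syllables, with $p_k$ of type $i_k$. For $1\le k\le n$, call
$$P_E^{(i_k)}\,p_{k-1}\cdots p_1\subseteq X_\tau$$
a *block of type $i_k$*. Define further blocks in the same way from $u'$. Each block of type $i$ is closed under left multiplication by $P_E^{(i)}$.

Suppose that $\gamma\in X_\tau$ lies in a block of type $i$. Then one of the following holds:

- the leftmost syllable of $\gamma$ has type $i$;
- $\gamma$ is a final segment of $u$, and the syllable preceding it in $u$ has type $i$;
- $\gamma$ is a final segment of $u'$, and the syllable preceding it in $u'$ has type $i$.

Each alternative determines $i$. So no point lies in blocks of all four types.

Let $X$ be the disjoint union of all the $X_\tau$ and a further set $D$ of size $\lambda$. Let $Y_i$ be the union of all blocks of type $i$, and put $Z_i=X\setminus Y_i$. Then the $Z_i$ cover $X$, and each contains $D$.

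Let the $i$th copy of $A$ act on $X$ as follows.

- On $Y_i\cap X_\tau$, where $\tau=(E,u,u')$, it acts by left multiplication through $\theta_E\beta:A\to P_E^{(i)}$.
- On $Z_i$, it acts through a homomorphism $A\to\Omega(Z_i)$ that maps the set of roots onto $\Omega(Z_i)$. Such a homomorphism exists by Lemma 4(d), since there are $2^\lambda$ roots.

These four actions define $\pi$. The roots of the $i$th copy act trivially on $Y_i$, so the image of $\pi$ contains every $\Omega(Z_i)$. By Lemma 5, $\pi$ is surjective.

Let $w\ne w'$ lie in $W^\circ$. By Lemma 4(c) and (e), some $\theta_E\beta$ is injective on the finite subset of $A^\circ$ consisting of $1$ and the syllables of $w$ and $w'$. Applying it syllable by syllable gives distinct elements $u,u'\in\Gamma_E$, with no syllable becoming trivial.

Consider the test $\tau=(E,u,u')$, and write $u=p_n\cdots p_1$ as above. The point $p_{k-1}\cdots p_1$ of $X_\tau$ lies in $Y_{i_k}$. So the $k$th syllable of $w$ from the right sends it to $p_k\cdots p_1$. Thus $\pi(w)$ sends the point $1\in X_\tau$ to $u$. Likewise $\pi(w')$ sends it to $u'\ne u$. ∎

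*Proof of Theorem B(1).* Put $\Phi(I)=\pi(W_I)$. Homomorphisms preserve generation, so $\Phi$ preserves all joins. Also $\Phi(S)=\Omega(X)$.

By Lemma 6, $\pi$ is injective on $W^\circ$. Hence $\Phi$ is injective on proper ideals and preserves their nonempty intersections. Together with $\Phi(S)=\Omega(X)$, this shows that $\Phi$ preserves all meets.

Finally, let $I\ne S$. Taking $w'=1$ in Lemma 6 shows that every nonidentity element of $\Phi(I)$ moves a point outside $D$. So $\Phi(I)$ contains no transposition of $D$, and $\Phi(I)\ne\Phi(S)$. ∎

*Proof of Theorem B(2).* Write the top as $\bigvee_{\xi<\nu}c_\xi$, with the $c_\xi$ compact and the cardinal $\nu$ least possible. Then $\aleph_0\le\nu\le\lambda$. The joins $\bigvee_{\xi<\eta}c_\xi$, for $\eta<\nu$, form a chain of elements strictly below the top, whose join is the top. A complete embedding would therefore express $\Omega(\lambda)$ as the union of a chain of at most $\lambda$ proper submonoids or subgroups.

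Macpherson and Neumann proved that $\mathrm{Sym}(\lambda)$ is not the union of a chain of at most $\lambda$ proper subgroups [MN, Theorem 1.1]. This settles the group case.

In the monoid case, apply their theorem to the groups of units of the members of the chain. Some member must contain $\mathrm{Sym}(\lambda)$. Fix a map $q$ all of whose fibres have size $\lambda$, and an injection $\iota$ whose image omits $\lambda$ points. Some member of the chain contains $\mathrm{Sym}(\lambda)$, $q$ and $\iota$.

Every $f\in\lambda^\lambda$ equals $qf^*$ for an injection $f^*$ whose image omits $\lambda$ points, and $f^*=g\iota$ for some permutation $g$. So that member is all of $\lambda^\lambda$, a contradiction. ∎

## 5. Overgroup lattices: proofs of Theorem C and Corollary D

Let $N$ be the normal subgroup of $\mathrm{Sym}(\lambda)$ consisting of the permutations that move fewer than $\lambda$ points. Put $Q=\mathrm{Sym}(\lambda)/N$. Bars denote images in $Q$.

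**Lemma 7** (cf. [BST]). *If $G\le Q$ and $|G|\le\lambda$, there is $x\in\mathrm{Sym}(\lambda)$ such that the natural map $G*F(x)\to Q$ is injective.*

*Proof.* Represent each element of $G$ by a permutation, representing $1$ by the identity. Every other representative moves $\lambda$ points.

We build $x$ in $\lambda$ steps, each adding finitely many pairs to a partial injection. Before each step, fewer than $\lambda$ points have been used. For each point, we devote one step to putting it into the domain and the range. For each normal form
$$w=g_0x^{e_1}g_1\cdots x^{e_n}g_n\qquad(n\ge1,\ e_i=\pm1),$$
we devote $\lambda$ steps to making $w$ move a new point, as follows.

Choose points $p_0,\dots,p_n$ so that the sets $\{p_i,g_ip_i\}$ are pairwise disjoint and avoid all used points, and so that $g_ip_i\ne p_i$ whenever $g_i\ne1$. Declare
$$x^{e_i}(g_ip_i)=p_{i-1}\qquad(1\le i\le n).$$
A point occurs in two declarations only if it is $p_i$ with $0<i<n$ and $g_i=1$. Then $e_i=e_{i+1}$, so the point occurs once as an argument of $x$ and once as a value. Thus $x$ remains a partial injection, and $w(p_n)=g_0p_0\ne p_n$. Mark all the chosen points as used.

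In the end $x$ is a permutation, and every such $w$ moves $\lambda$ points. ∎

By iterating Lemma 7, we can adjoin finitely many free generators inside $Q$ to any subgroup of size at most $\lambda$. So for such subgroups, the extensions in §§2–3 can all be carried out inside $Q$.

We use one more extension. Suppose that $s^*\in S$ bounds all values of a valuation on $G\le Q$, and let $f\in Q$. Give every element of $\langle G,f\rangle\setminus G$ the value $s^*$. The level set at $I$ is then $\langle G,f\rangle$ if $s^*\in I$, and $G_I$ otherwise. So this is a valuation. Call this step *absorbing* $f$.

*Proof of Theorem C(1).* Enumerate $Q=\{f_\xi:\xi<\lambda^+\}$ and $S=\{s_\xi:\xi<\lambda^+\}$, allowing repetitions. We build a chain of subgroups $G^\xi\le Q$, for $\xi<\lambda^+$, each of size at most $\lambda$, with valuations extending one another. Start with the trivial group, and take unions at limits.

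To obtain $G^{\xi+1}$ from $G^\xi$, do the following.

1. Absorb $f_\xi$. A bound $s^*$ exists by the hypothesis on $L$.
2. Adjoin an element of value $s_\xi$, using Lemma 2 with $a=1$ and $s=t=s_\xi$.
3. Treat all pairs from $G^\xi$, in at most $\lambda$ steps.

The union is a saturated valuation on all of $Q$. By Lemma 3, the overgroups of its kernel in $Q$ form a lattice isomorphic to $L$. Let $H$ be the preimage of this kernel in $\mathrm{Sym}(\lambda)$. ∎

*Proof of Theorem C(2).* Fix a nonzero $d\in S$. For a set $\mathcal D\subseteq\mathrm{Sym}(\lambda)\times(S\setminus\{0\})$ of labelled permutations, put
$$K_I=\langle a:(a,r)\in\mathcal D\text{ for some }r\in I\rangle.$$

We start with $\mathcal D=N\times\{d\}$ and enlarge it in $\lambda^+$ steps, adding finitely many pairs at each step. Before each step we therefore have $|\bar K_S|\le\lambda$. We maintain two conditions:

- **(i)** the $\bar K_I$ are the level sets of a valuation on $\bar K_S$ that extends all the earlier valuations;
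- **(ii)** $K_I\cap N=\{1\}$ whenever $d\notin I$.

Both hold initially and pass to unions. There are two kinds of step.

*Adding a permutation $f$.* Choose $s^*$ above all labels used so far, and add $(f,s^*)$. In $Q$ this absorbs $\bar f$, so (i) is preserved. Since $s^*\ge d$, the groups in (ii) do not change.

*Splitting $(a,r)\in\mathcal D$ along nonzero $s,t$ with $r\le s\vee t$.* By Lemma 7, choose permutations $x_1,x_2,x_3$ whose images are free generators over $\bar K_S$. Put $x_4=(x_1x_2x_3)^{-1}a$. Add $x_1,\dots,x_4$ with the labels $s,t,s,t$. The value of $\bar a$ is at most $r$, so Lemma 2 gives (i).

For (ii), let $d\notin I$. The new $K_I$ is generated by the old $K_I$ and at most three of the $x_i$, because if $s,t\in I$ then $a$ lies in the old $K_I$. The old $K_I$ embeds in $Q$, and any three of the $\bar x_i$ are free generators over its image. Hence the new $K_I$ also embeds in $Q$.

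There are $\lambda^+$ possible tasks $f$ and $(a,r,s,t)$. List each cofinally often, and carry it out whenever it is applicable.

For the final family, $K_{\{0\}}=\{1\}$ and $K_S=\mathrm{Sym}(\lambda)$. Every labelled generator has been split in all possible ways, so $I\mapsto K_I$ preserves joins by the induction in Lemma 4(a). Splitting $(1,d)$ along $s,d$ produces an element of value $s$. So the valuation is surjective, and $I\mapsto K_I$ is injective.

It remains to check meets. Let $I=\bigcap_k I_k$ and $g\in\bigcap_kK_{I_k}$. By (i), there is $h\in K_I$ with $h^{-1}g\in N$. If $d\in I$, then $N\le K_I$, so $g\in K_I$. Otherwise $d\notin I_k$ for some $k$. Then $h^{-1}g\in K_{I_k}\cap N=\{1\}$, and again $g\in K_I$. ∎

*Proof of Corollary D.* By Theorem C, (3) implies (1) and (2).

Conversely, under (1) or (2), we may regard $L$ as a closed sublattice of $\mathrm{Gr}(\omega)$ that contains $\mathrm{Sym}(\omega)$. For a finite set $E$ of permutations, let $[E]$ be the least member of $L$ containing $E$. Directed joins in $L$ are unions. Hence $L$ is algebraic, and its compact elements are exactly the groups $[E]$. There are at most $2^{\aleph_0}=\aleph_1$ of them.

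Galvin [Ga] proved that every countable subset of $\mathrm{Sym}(\omega)$ lies in a two-generator subgroup. So countably many groups $[E_n]$ always lie in a single group $[\{f,g\}]$. This gives (3). ∎

**The continuum hypothesis cannot be omitted.** Under $\mathrm{MA}_{\aleph_1}$, the group $\mathrm{Sym}(\omega)$ is not the union of a chain of $\aleph_1$ proper subgroups (Sharp and Thomas [ST]). The chain $\omega_1+1$ then satisfies condition (3) of Corollary D, but neither (1) nor (2).

We leave open whether Theorem B(1) holds for $\mathrm{Cl}(\lambda)$, and whether Corollary D has an analogue for $\mathrm{Mon}(\omega)$.
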